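\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\OO{{\cal O}}
\def\a{\alpha}
\def\z{\zeta}
\def\e{\varepsilon}
\def\G{\Gamma}
\def\rk{\operatorname{rank}}
\def\tr{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\ord{\operatorname{ord}}
\def\res{\operatorname{res}}
\def\pf{\noindent{\it Proof.} }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{The inverse monodromy problem for difference equations with rational
coefficients and arbitrary connection matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse monodromy problem for linear difference equations with simple poles is
studied with no general position assumption on the connection matrix $S$. If
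$S^{-1}$ has simple poles, an explicit necessary and sufficient condition of
solvability is found. For an arbitrary $S$ the problem is solvable for almost every
leading coefficient if and only if a semistability condition holds. The matrices $S$
for which it is solvable with all admissible exponents are described; they include the
irreducible ones. One additional apparent pole of rank at most two always suffices.
Examples show that Birkhoff's generalized Riemann problem can have no solution, and
that no algebraic criterion covers every leading coefficient.
\end{abstract}

\section{Introduction}

Discrete Painlev\'e equations, and gap probabilities in discrete models of random
matrix type, are governed by isomonodromy transformations of linear difference
equations \cite{bor,ab1,ab2}. The equations which occur in these applications are often
far from generic. They may be reducible, and the zeros and poles of their coefficients
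may coincide. It is therefore natural to ask exactly which monodromy data belong to a
difference equation with given poles.

Consider the $(r\times r)$ matrix equation
\beq\label{1}
\Psi(z+1)=A(z)\Psi(z),
\eeq
with a coefficient of the form
\beq\label{L}
A(z)=A_0+\sum_{m=1}^n\frac{A_m}{z-z_m},\qquad A_0=\diag(\rho_1,\dots,\rho_r),\quad
\rho_i\ne0,
\eeq
whose poles are not congruent modulo $\Z$, and with a formal solution
\beq\label{Y}
\Bigl(1+\sum_{s\ge1}\chi_sz^{-s}\Bigr)A_0^z\,z^K,\qquad K=\diag(k_1,\dots,k_r).
\eeq
Throughout the paper the pairs $(\rho_i,e^{2\pi ik_i})$ are assumed to be distinct.
The series (\ref{Y}) represents two canonical meromorphic solutions $\Psi_l$ and
$\Psi_r$ in a left and a right half-plane. Their connection matrix
$S=\Psi_r^{-1}\Psi_l$ is a rational function of $w=e^{2\pi iz}$ with simple poles at
$w_m=e^{2\pi iz_m}$ and residues $S_m$. It determines the exponents $k_i$ only modulo
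integers. The {\it inverse monodromy problem} asks for a coefficient (\ref{L}) with
given $A_0,K,S$ and $z_m$, such that $\rk A_m=\rk S_m$. If all the $S_m$ are
invertible, this is, up to scalar Gamma factors, Birkhoff's generalized Riemann problem
for polynomial coefficients of degree $n$.

Birkhoff \cite{bi1,bi2} solved his problem for non-real ratios $\rho_i/\rho_j$, but
only after shifting the $k_i$ by unspecified integers. Krichever
\cite[Theorem 3.1]{kr} obtained the exact exponents for $S$ {\it in general position},
in three cases: (a) $A_0=1$; (b) real $\rho_i$; (c) distinct $\Im\ln\rho_i$. In his
theorem the zeros $\z_\a$ of $\det A$ may be any branches of the logarithms of the zeros
of $\det S$ which satisfy the Fuchs relation. The condition of general position is not
explicit, since it refers to a singular integral equation. Vyugin and Levin \cite{vl}
removed Birkhoff's shifts, for polynomial coefficients and non-real ratios
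$\rho_i/\rho_j$, provided that $\det S$ has no multiple zeros. This is the strongest
earlier result on non-generic data that we know. For one family of $q$-difference
equations a related solvability theorem is proved in \cite{jr}. The classification of
difference equations up to gauge equivalence \cite{put,ro,sh} does not address the
number or the ranks of the poles.

The purpose of the present paper is to remove the general position assumption. In
Section 2 we attach to $S$ a finite-dimensional {\it module of zeros} $T$. A choice of
branches is replaced by a filtration of $T$, and the filtration of any solution is
{\it semistable}. This means that it satisfies finitely many explicit inequalities which
involve $K$ and $S$ but not $A_0$. All the results below concern the converse.

In Section 3 we suppose that $S^{-1}$, like $S$, has only simple poles. Zeros of
$\det S$ may be multiple and may lie at the poles. We prove that, for every $A_0$, the
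inverse problem is solvable {\it if and only if}
\beq\label{star}
k_i\ge0\ \text{ whenever }\ Se_i=e_i,\qquad
k_i\le0\ \text{ whenever }\ e_i^TS=e_i^T,
\eeq
where $e_i$ are the coordinate vectors (Theorem \ref{simple}). For invertible residues
the condition is empty, so the theorem of \cite{vl} is a special case.

In Section 4 the matrix $S$ is arbitrary. We show first that a filtration is realized
by an equation for {\it almost every} $A_0$ if and only if it is semistable (Theorem
\ref{generic}). In particular, the conclusion of Krichever's theorem in the cases (b),
(c) holds for {\it every} irreducible $S$ with simple zeros and every set of branches
satisfying the Fuchs relation, once $A_0$ avoids a set of measure zero. Next, for {\it
any} fixed $A_0$, the problem is solvable for all admissible $K$ if and only if $S$ is a
direct sum of {\it stable} blocks (Theorem \ref{allK}). Irreducible matrices of size
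$r\ge2$ are stable, whatever their zeros. Without any condition, the data are realized
if one additional pole of rank at most two is allowed, and the number two is optimal
(Theorem \ref{extra}). For $r\le2$ semistability is sufficient for every $A_0$ (Theorem
\ref{two}).

Section 5 shows that two stronger statements are false. For all $r\ge2$, $n\ge1$ there
are data for which Birkhoff's problem has no solution. For $r=3$ there are semistable
data whose solvability is decided by the non-vanishing of a hypergeometric function of
$\rho_2/\rho_1$. Thus ``almost every'' cannot be replaced by ``every'', and no algebraic
criterion can cover all $(A_0,K,S)$. When $r\ge3$, $S$ is reducible and $S^{-1}$ has a
multiple pole, we do not decide the problem at each individual pair $(A_0,K)$. Elliptic
coefficients are not considered.

Several of the ideas are borrowed. Bundles with difference connections and their
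modifications come from \cite{ab1,ab2}; for local data along a congruence class see also
\cite{hc}. The reduction of the splitting type by moving zeros one at a time is the
method of \cite{vl}. The bound on the splitting type, the use of widely separated zeros,
and the stability conditions follow the theory of Hilbert's 21st problem developed by
Plemelj, Bolibruch, Kostov and Vyugin \cite{anb,bol,kos,vy}. Differentiation of
Baker--Akhiezer functions, used in Section 4.1, is familiar from \cite{sw}, and Theorem
\ref{generic} has a differential counterpart in rank two in \cite{heu}.

\section{Meromorphic solutions and vector bundles}

\subsection{Monodromy data}

Write $\rho_i=e^{\lambda_i}$ with $-\pi<\Im\lambda_i\le\pi$. For a small $\e>0$ and a
suitable numbering, the numbers $\nu_i=\Im(e^{i\e}\lambda_i)$ satisfy
\beq\label{nu}
\nu_1\le\dots\le\nu_r<\nu_1+2\pi\cos\e,\qquad
\nu_i=\nu_j\ \text{ only if }\ \lambda_i=\lambda_j .
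\eeq
Only this property of $\lambda$ and $\e$ will be used. Let $\ell$ be a line
$z=c+iye^{i\e}$, $y\in\mathbb R$, with real $c$, and let $H_l,H_r$ be the closed
half-planes to the left and to the right of it. In any strip parallel to $\ell$,
\beq\label{gr}
|w|\asymp e^{-2\pi y\cos\e},\qquad
|e^{(\lambda_i-\lambda_j)z}|\asymp e^{-y(\nu_i-\nu_j)} .
\eeq
The branches of $\ln z$ in $H_l$ and $H_r$ are chosen to agree at the lower end of
$\ell$. We regard $S$ as a function of $w$ or of $z$, as convenient.

A pair $(K,S)$ is called {\it admissible} if $S$ is a rational function of $w$ whose
only poles are simple poles at $w_1,\dots,w_n$, and
\beq\label{adm}
S^{ij}|_{w=\infty}=\delta^{ij}\ \text{ for }\ \nu_i\ge\nu_j,\qquad
S^{ij}|_{w=0}=e^{-2\pi ik_i}\delta^{ij}\ \text{ for }\ \nu_i\le\nu_j .
\eeq
A rational matrix $A(z)$ {\it has the data} $(K,S)$ if (\ref{1}) has meromorphic
solutions $\Psi_l,\Psi_r$ such that $\Psi_l=\Psi_rS$ and the matrices
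$\Psi_{l(r)}z^{-K}A_0^{-z}$ are holomorphic for large $|z|$ in $H_{l(r)}$ and have there
asymptotic expansions $1+\sum\chi_sz^{-s}$. By (\ref{gr}) and (\ref{adm}), the ratio of
these two matrices tends to $1$ exponentially at both ends of any strip parallel to
$\ell$. Hence the two expansions coincide, and the definition does not depend on $c$.

\noindent{\bf Remark.} Up to conventions on signs and ordering, in the cases (a) and (c)
these are the canonical solutions of \cite{kr}. In the case (b) our $S$ is the matrix
$g_rS$ which appears in the proof of Lemma 3.4 there. The signs are fixed by the scalar
example $A=(z-\z)/(z-z_1)$, where $k=z_1-\z$ and $S=(w-e^{2\pi i\z})/(w-w_1)$.

\medskip
\noindent{\bf Problem I.} {\it Given $A_0$, an admissible pair $(K,S)$, and the branches
$z_m$, find a matrix of the form (\ref{L}) which has the data $(K,S)$ and satisfies
$\rk A_m=\rk S_m$.}

\medskip
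We use Birkhoff's factorization theorem \cite[Theorem 8.1.2]{ps}: a smooth invertible
matrix function on a circle is a product $X_+\Delta X_-$, where $X_\pm$ are holomorphic
and invertible in the two complementary discs and smooth up to the boundary, and
$\Delta$ is a diagonal matrix of integer powers of the coordinate.

\begin{lem}\label{exist}
For every admissible pair there is a rational matrix $A^\circ$ with the data $(K,S)$.
The matrices with these data are exactly $R(z+1)A^\circ(z)R^{-1}(z)$, where $R$ is
rational and $R(\infty)=1$.
\end{lem}
\pf Choose $c$ so that $S^{\pm1}$ are regular on $\ell$, and put
\beq\label{G}
Y_r=A_0^z(z-c+1)^K,\qquad Y_l=A_0^z(z-c-1)^K,\qquad G=Y_rSY_l^{-1}.
\eeq
At both ends of $\ell$ the matrix $G$ differs from a diagonal matrix holomorphic at
infinity by a term which is exponentially small with all its derivatives. So $G$ is
smooth on the circle $\ell\cup\infty$, and $G(\infty)=1$. Therefore
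\beq\label{fac}
G=X_r^{-1}\Delta X_l,\qquad
\Delta=\diag\Bigl(\Bigl(\frac{z-c+1}{z-c-1}\Bigr)^{n_i}\Bigr),
\eeq
with $X_{l(r)}$ holomorphic and invertible in $H_{l(r)}$ and smooth up to
$\ell\cup\infty$. Put $g=X_r(\infty)^{-1}$, $\Psi_r=gX_rY_r$ and
$\Psi_l=g\Delta X_lY_l$. Then $\Psi_l=\Psi_rS$ on $\ell$, and this relation continues
both functions meromorphically to $\C$. Smoothness at infinity gives the asymptotic
expansions. The matrix
$A^\circ=\Psi_r(z+1)\Psi_r^{-1}(z)=\Psi_l(z+1)\Psi_l^{-1}(z)$ is meromorphic and tends
to $A_0$, so it is rational.

If $\Psi'_{l(r)}$ belong to another equation with the same data, then
$R=\Psi'_l\Psi_l^{-1}=\Psi_r'\Psi_r^{-1}$ is meromorphic and tends to $1$, so it is
rational. The converse is clear. \qed

From now on $\Psi_{l(r)}$ denote the solutions belonging to $A^\circ$.

\subsection{Chains of lattices}

Let $O=\C\{t\}$. A {\it lattice} is a free $O$-submodule of rank $r$ in $O[t^{-1}]^r$.
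We write $[L:L']=\dim L/(L\cap L')-\dim L'/(L\cap L')$. A {\it chain} is a family of
lattices $L_x$, $x\in\C$, such that $L_x=O^r$ outside finitely many congruence classes,
and in each class
$$
L_x=O^r\ \text{ for }\ \Re x\gg0,\qquad L_x=S(x+t)O^r\ \text{ for }\ \Re x\ll0 .
$$
Any two chains differ at finitely many points. The modules of {\it poles} and of {\it
zeros} of a chain are
$$
P_x=L_x/(L_x\cap L_{x+1}),\qquad Z_x=L_{x+1}/(L_x\cap L_{x+1}).
$$
An equation with the data $(K,S)$ and right solution $\Psi'_r$ has the chain
$L_x=\Psi_r'(x+t)^{-1}O^r$. The matrix $\Psi'_r(x+t)$ takes the pair $L_x,L_{x+1}$ to
$O^r,A(x+t)^{-1}O^r$. Hence $A$ has at most a simple pole at $x$ if and only if
$tP_x=0$, and then $\dim P_x$ is the rank of the residue. Moreover
$[L_{x+1}:L_x]=\ord_x\det A$.

Let $M=\C(z)^r$. For $f\in M$ put
$$
u_f=\Psi_r^{-1}f,\qquad (\tau f)(z)=A^\circ(z)^{-1}f(z+1),\qquad\text{so that}\qquad
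u_{\tau f}(z)=u_f(z+1).
$$
A chain defines a vector bundle $E=E(L)$ on the Riemann sphere, whose space of rational
sections is $M$. A section $f$ is declared regular at $x\in\C$ if $u_f(x+t)\in L_x$, and
regular at infinity if $f(\infty)$ is finite.

\begin{lem}\label{bundle}
A chain belongs to an equation with the data $(K,S)$ if and only if $E(L)$ is trivial,
and this equation is then unique. For any chain,
\beq\label{deg}
\deg E(L)=-\tr K-\sum_x x\,[L_{x+1}:L_x].
\eeq
\end{lem}
\pf The equation obtained from $A^\circ$ by a matrix $R$ has the chain $L$ exactly when
the columns of $R^{-1}$ form a global frame of $E(L)$. A frame with $R(\infty)=1$ exists
if and only if the bundle is trivial, and it is unique.

For the chain of $A^\circ$, formula (\ref{deg}) follows from
$\det A^\circ=\det A_0\,(1+z^{-1}\tr K+O(z^{-2}))$. If one lattice is enlarged by one
dimension, both sides of (\ref{deg}) increase by $1$. Any two chains are connected by
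such steps and their inverses. \qed

A subset $I\subset\{1,\dots,r\}$ is called {\it invariant} if $S$ preserves the
coordinate subspace $\C^I$. The corresponding block of $S$ is denoted by $S_I$. We call
$I$ {\it proper} if it is neither empty nor the whole set, and $S$ {\it irreducible} if
there are no proper invariant subsets. Let $M_I$ consist of those $f\in M$ for which
$u_f$ takes values in $\C^I$, and let $E_I\subset E$ be the subbundle generated by
$M_I$. Put $L^I_x=L_x\cap O[t^{-1}]^I$.

\begin{lem}\label{sub}
The $\tau$-invariant $\C(z)$-subspaces of $M$ are exactly the $M_I$ with $I$ invariant.
For such $I$ we have $\dim M_I=|I|$ and
\beq\label{degI}
\deg E_I=-\sum_{i\in I}k_i-\sum_xx\,[L^I_{x+1}:L^I_x].
\eeq
\end{lem}
\pf Let $I$ be invariant and let $\iota:\C^I\to\C^r$ be the inclusion. The pair
$(K_I,S_I)$ is admissible, so Lemma \ref{exist} gives solutions $\Psi^I_{l(r)}$ for it.
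The matrix $\Psi_r\iota(\Psi_r^I)^{-1}=\Psi_l\iota(\Psi_l^I)^{-1}$ is meromorphic and
tends to $\iota$, so it is rational. Its columns lie in $M_I$, and $\dim M_I\le|I|$, so
they form a basis. This matrix identifies $E(L^I)$ with $E_I$, and (\ref{degI}) follows
from (\ref{deg}).

Conversely, let $M'\subset M$ be $\tau$-invariant. Over $\C((z^{-1}))$ the $i$-th column
of $1+\sum\chi_sz^{-s}$ is multiplied under $\tau$ by $\rho_i^{-1}(1+z^{-1})^{-k_i}$.
The rank one modules spanned by these columns are pairwise non-isomorphic, because the
pairs $(\rho_i,e^{2\pi ik_i})$ are distinct. Hence $M'\otimes\C((z^{-1}))$ is spanned by
the columns with indices in some subset $I$. Let $J$ be its complement, and let $Q$ be a
rational $|J|\times r$ matrix with kernel $M'$.

By invariance, $Q(z+1)A^\circ(z)=B(z)Q(z)$ for a rational matrix $B$. So the columns of
$Q\Psi_r$ solve the equation with coefficient $B$. In the matrix
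$Q\Psi_rz^{-K}A_0^{-z}$, the columns with indices in $I$ have zero asymptotic expansion,
and the remaining square block has an invertible expansion. Therefore
$(Q\Psi_r)_I=(Q\Psi_r)_J\,\Pi$, where $\Pi$ is periodic and entire, and
$$
\Pi^{ji}=e^{(\lambda_i-\lambda_j)z}\,O(z^{-p})\quad\text{in }H_r\text{ for every }p .
$$
By (\ref{gr}), $\Pi^{ji}=o(|w|^\theta)$ both as $w\to0$ and as $w\to\infty$, with the
same real $\theta$. Cauchy's inequalities show that all its Laurent coefficients vanish.
Thus $Q\Psi_r\C^I=0$, and in the same way $Q\Psi_l\C^I=0$. So the kernel of $Q$ is
spanned both by $\Psi_r\C^I$ and by $\Psi_l\C^I$. This means that $I$ is invariant and
$M'=M_I$. \qed

\subsection{Filtrations of the module of zeros}

Fix a set $\Xi$ of representatives of $\C/\Z$ containing $z_1,\dots,z_n$. For
$\xi\in\Xi$ put $L^+=O^r$ and $L^-=S(\xi+t)O^r$, and define
$$
T=\bigoplus_{\xi}T_\xi,\qquad T_\xi=L^+/(L^+\cap L^-)=(L^++L^-)/L^- .
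$$
Since $\det S$ has as many zeros as poles, $\dim T=N:=\sum_m\rk S_m$. The matrix
$S^{-1}$ has only simple poles if and only if $tT=0$.

By a submodule of $T$ we mean a direct sum of $O$-submodules of the $T_\xi$. A {\it
filtration} $F$ is an increasing sequence of submodules $F_j$, $j\in\Z$, equal to $0$
for $j\ll0$ and to $T$ for $j\gg0$. It defines a chain $L(F)$. Namely, $L_{\xi+j}$ is
the preimage of $F_j\cap T_\xi$ in $L^++L^-$ for $j\le0$, and in $L^+$ for $j\ge1$. We
write $E(F)$ for the corresponding bundle.

\begin{lem}\label{min}
If a chain has $P_x=0$ for $x\notin\Xi$, then $\dim P_\xi\ge\rk\res_\xi S$ for all
$\xi\in\Xi$. Equality holds for all $\xi$ if and only if the chain has the form $L(F)$.
In that case $tP_\xi=0$, and $Z_{\xi+j}$ is the component of $F_{j+1}/F_j$ at $\xi$.
\end{lem}
\pf Write $L_j$ for $L_{\xi+j}$. By assumption
$L^-\subset\dots\subset L_{-1}\subset L_0$ and $L_1\subset L_2\subset\dots\subset L^+$.
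Thus $P_\xi$ maps onto $L_0/(L_0\cap L^+)$, which contains $L^-/(L^-\cap L^+)$. The last
module is killed by $t$ and has dimension $\rk\res_\xi S$. Equality of dimensions means
that $L_0\cap L^+\subset L_1$ and $L_0\subset L^++L^-$. These conditions say precisely
that the lattices $L_j\cap L^+$ increase with $j$, and that $L_j=L^-+(L_j\cap L^+)$ for
$j\le0$. So $L=L(F)$, where $F_j$ is the image of $L_j\cap L^+$. The description of
$Z_{\xi+j}$ follows at once. \qed

Consequently, {\it the solutions of Problem I correspond bijectively to the filtrations
for which $E(F)$ is trivial.}

For an invariant $I$, let $T_I^+$ and $T_I^-$ be the images in $T$ of the modules
$(L^+)^I$ and $(L^++L^-)^I$, taken over all $\xi$. If $S$ and $S^{-1}$ have no common
poles, both are equal to the module of zeros of $S_I$. Put
\beq\label{d}
d_I(F)=\sum_{j\le0}\dim(F_j\cap T_I^-)-\sum_{j\ge1}\dim T_I^+/(F_j\cap T_I^+).
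\eeq
Let $F^0$ be the filtration with $F^0_0=0$, $F^0_1=T$. Then
$d_I(F)=\sum_x[L(F)^I_x:L(F^0)^I_x]$, and (\ref{degI}) shows that the degree of $E_I(F)$
is the integer
\beq\label{degF}
\deg_I F=-\sum_{i\in I}k_i-\sum_{\xi\in\Xi}\xi\,\ord_\xi\det S_I+d_I(F).
\eeq
It does not depend on $A_0$. For $I=\{1,\dots,r\}$ the index is omitted. We call $F$
{\it semistable} if
\beq\label{ss}
\deg F=0,\qquad \deg_IF\le0\ \text{ for all invariant }I .
\eeq
A trivial bundle has no subbundles of positive degree. Hence the filtration of any
solution of Problem I is semistable.

A composition series $0=U_0\subset\dots\subset U_N=T$ and integers $a_1\le\dots\le a_N$
define the filtration $F(a)_j=U_{\#\{\a:\,a_\a<j\}}$, and every filtration arises in
this way. If $U_\a/U_{\a-1}$ is supported at $\xi_\a$, then the zeros of the chain lie
at $\z_\a=\xi_\a+a_\a$. Formula (\ref{d}) becomes
\beq\label{da}
d_I(F(a))=-\sum_{a_\a<0}\gamma^-_{I\a}a_\a-\sum_{a_\a>0}\gamma^+_{I\a}a_\a,\qquad
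\gamma^\pm_{I\a}=\dim\frac{U_\a\cap T_I^\pm}{U_{\a-1}\cap T_I^\pm}\in\{0,1\}.
\eeq
In particular $d(F(a))=-\sum a_\a$.

We say that $S$ has {\it simple zeros} if $\det S$ has $N$ distinct zeros in the
$w$-plane. A filtration is then simply a set of branches $\z_\a$, and (\ref{ss}) reads
\beq\label{fuchs}
\sum_{i\in I}k_i+\sum_{\det S_I(\z_\a)=0}\z_\a-\sum_mz_m\rk\res_{z_m}S_I\ \ge\ 0,
\eeq
with equality for $I=\{1,\dots,r\}$. This equality is the Fuchs relation.

\section{Isomonodromy transformations and the inverse problem}

In this section Problem I is solved in the case when $S^{-1}$ has simple poles. We begin
with the necessity of (\ref{star}). Note that $k_i\in\Z$ if $S^{ii}=1$.

\begin{lem}\label{nec}
Let a chain satisfy $\deg E=0$ and $\deg E_I\le0$ for all invariant $I$. If $Se_i=e_i$
and $e_i\in L_x$ for all $x$, then $k_i\ge0$. If $e_i^TS=e_i^T$ and
$e_i^TL_x\subset O$ for all $x$, then $k_i\le0$. In particular, the existence of a
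semistable filtration implies (\ref{star}).
\end{lem}
\pf In the first case $\rho_i^{-z}\Psi_re_i=\rho_i^{-z}\Psi_le_i$ is a rational section
of $E_{\{i\}}$. It has no finite poles and behaves as $z^{k_i}e_i$ at infinity. Hence
$0\ge\deg E_{\{i\}}\ge-k_i$. In the second case the complement $I$ of $\{i\}$ is
invariant, and $\rho_i^ze_i^T\Psi_r^{-1}=\rho_i^ze_i^T\Psi_l^{-1}$ is a rational section
of $(E/E_I)^*$. It has no finite poles and behaves as $z^{-k_i}e_i^T$. Hence
$0\ge\deg(E/E_I)^*\ge k_i$. Finally, the lattices of $L(F)$ lie between $L^+\cap L^-$
and $L^++L^-$, so the hypotheses on $L_x$ hold for them. \qed

By the Birkhoff--Grothendieck theorem $E=\bigoplus\OO(\kappa_i)$ with
$\kappa_1\ge\dots\ge\kappa_r$. Define the {\it defect} of the chain by
$$
\delta=\sum|\kappa_i|=h^0(E(-1))+h^0(E^*(-1)).
$$
The difference of the two terms on the right is $\deg E$. If one lattice is changed by
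one dimension, exactly one of them changes, by $\pm1$.

An {\it elementary transformation} replaces one lattice $L_x$ by a lattice $L'_x$ with
$[L_x:L_x']=\pm1$, such that
$$
L_{x-1}\cap L_x\subset L_x'\subset L_x\qquad\text{or}\qquad
L_x\subset L_x'\subset L_x+L_{x+1}.
$$
In the first case $P_{x-1}$ is unchanged and $P_x$ is replaced by a submodule. In the
second case $P_x$ is unchanged and $P_{x-1}$ is replaced by a quotient. So poles never
grow, and by Lemma \ref{min} a chain of the form $L(F)$ retains this form. One of
$\dim Z_{x-1}$, $\dim Z_x$ decreases by $1$, and the other increases by at most $1$.
Thus one zero moves by one step or disappears.

\begin{lem}\label{desc}
Suppose that $tZ_x=0$ for all $x$, that $\delta>0$, and that no elementary
transformation decreases $\delta$. Then for some $i$ one of the following holds:

$(i)$ $Se_i=e_i$, $k_i<0$, and $\deg E_{\{i\}}>0$;

$(ii)$ $e_i^TS=e_i^T$, $k_i>0$, and $\deg E/E_I<0$, where $I$ is the complement of
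$\{i\}$.
\end{lem}
\pf Suppose first that $V=H^0(E(-1))\ne0$. Assume that $u_f(x+t)\notin L_{x-1}$ for
some $f\in V$ and some $x$. Then $u_f$ has a non-zero class in $Z_{x-1}$. Since
$tZ_{x-1}=0$, a hyperplane which avoids this class is a submodule. Its preimage $L_x'$
gives an elementary transformation which decreases $h^0(E(-1))$, contrary to the
hypothesis. So $u_f(x+1+t)\in L_x$ for all $f\in V$ and all $x$. Since $\tau f$ also
vanishes at infinity, $\tau V\subset V$.

Let $f$ be an eigenvector of $\tau$ in the finite-dimensional space $V$. By Lemma
\ref{sub} it spans some $M_{\{i\}}$, and $\deg E_{\{i\}}>0$. We have $u_f=\phi e_i$ with
$\phi(z+1)=\mu\phi(z)$ for a constant $\mu$. As $f$ is rational and vanishes at
infinity, $\rho_i^zz^{k_i}\phi$ has in $H_r$ an asymptotic expansion
$z^{-p}(C+C_1z^{-1}+\dots)$, with $C\ne0$ and an integer $p\ge1$. Comparing it at $z$
and $z+1$, we find $\mu\rho_i=1$ and $k_i=-p$. Thus $\rho_i^z\phi$ is periodic and tends
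to $C$ in $H_r$, so it equals $C$. The same argument in $H_l$, applied to
$f=\Psi_le_i\,\phi/S^{ii}$, gives $\rho_i^z\phi/S^{ii}=C$. Hence $S^{ii}=1$, and $(i)$
holds.

Now suppose that $V'=H^0(E^*(-1))\ne0$. This space consists of the rational rows $g$
which vanish at infinity and for which $v=g\Psi_r$ satisfies $v(x+t)L_x\subset O$ for
all $x$. If $v(x+t)b\notin O$ for some $b\in L_{x+1}$, then $L_x'=L_x+Ob$ is an
elementary transformation, because $tb\in L_x$, and it decreases $h^0(E^*(-1))$. So
$v(x+t)L_{x+1}\subset O$ for all $x$. Therefore $V'$ is preserved by the shift
$v(z)\mapsto v(z-1)$, which takes $g$ to $g(z-1)A^\circ(z-1)^{-1}$.

The kernel of an eigenvector $g$ is a $\tau$-invariant hyperplane $M_I$. Hence
$\deg E/E_I<0$ and $v=\phi e_i^T$, where $i\notin I$. Now $\rho_i^{-z}z^{-k_i}\phi$ in
$H_r$ and $\rho_i^{-z}z^{-k_i}\phi S^{ii}$ in $H_l$ have the same expansion
$z^{-p}(C+\dots)$ with $p\ge1$. As before, $k_i=p$ and $S^{ii}=1$. This is $(ii)$. \qed

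\begin{lem}\label{bound}
Let $tP_x=0$ for all $x$, and let at most $n$ of the modules $P_x$ be non-zero. If
$\deg E=0$ and $\deg E_I\le0$ for all invariant $I$, then
$\delta\le D_n:=n\lfloor r^2/4\rfloor$.
\end{lem}
\pf Let the columns of $\Phi$ form a frame of $E$ over $\C$ adapted to the splitting, so
that $\Phi(z)\diag(z^{\kappa_i})$ is regular and invertible at infinity. The matrix
$B=\Phi(z+1)^{-1}A^\circ(z)\Phi(z)$ has at most $n$ finite poles, all simple, and
$B^{ij}=O(z^{\kappa_i-\kappa_j})$. If $\kappa_p-\kappa_{p+1}>n$, then $B^{ij}=0$ for
$i>p\ge j$. The first $p$ columns then span a $\tau$-invariant subspace of degree
$\kappa_1+\dots+\kappa_p>0$, which contradicts Lemma \ref{sub} and the hypothesis.
Hence all the gaps are at most $n$. If $p$ is the number of positive $\kappa_i$, then
$$
\delta=2\sum_{i\le p}\kappa_i=\frac2r\sum_{i\le p<j}(\kappa_i-\kappa_j)
\le\frac{2n}r\sum_{i\le p<j}(j-i)=np(r-p). \eqno\Box
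$$

These lemmas give the first criterion.

\begin{theo}\label{simple}
Let $(K,S)$ be admissible, and let $S^{-1}$ have only simple poles. Then:

$(A)$ for every $A_0$ and every choice of the branches $z_m$, Problem I is solvable if
and only if (\ref{star}) holds;

$(B)$ if $S$ has simple zeros and (\ref{star}) holds, then for any set of branches
$\z_\a$ the minimum of $\sum|\z'_\a-\z_\a|$, taken over the zeros $\z_\a'$ of the
determinants of solutions, equals the defect $\delta$ of that set. If the $\z_\a$
satisfy (\ref{fuchs}), in particular if $S$ is irreducible and the Fuchs relation holds,
then $\delta\le n\lfloor r^2/4\rfloor$.
\end{theo}
\pf Necessity in $(A)$ is Lemma \ref{nec}. Assume (\ref{star}) and start from any
filtration. Since $tT=0$, every chain $L(F)$ has $tZ_x=0$. Both alternatives of Lemma
\ref{desc} are excluded by (\ref{star}). Therefore $\delta$ elementary transformations
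lead to a filtration whose bundle is trivial.

For simple zeros the elementary transformations are exactly the shifts of one $\z_\a$ by
$\pm1$. Each of them changes the defect by $\pm1$, so fewer than $\delta$ shifts cannot
suffice. The last assertion is Lemma \ref{bound}. \qed

\section{Arbitrary connection matrices}

No condition is now imposed on the poles of $S^{-1}$.

\subsection{Variation of the leading coefficient}

Let $\Omega\subset\C^r$ be the convex domain of those $\lambda$ for which all the
inequalities in (\ref{nu}) are strict. If $(K,S)$ is admissible for one
$\lambda\in\Omega$, it is admissible for all of them. So we may vary $A_0$ and keep
$K$, $S$ and $z_m$ fixed.

\begin{theo}\label{generic}
Let $(K,S)$ be admissible for $\lambda\in\Omega$, and let $F$ be a filtration. Then:

$(A)$ if $F$ is semistable, Problem I has a unique solution with the filtration $F$ for
all $\lambda\in\Omega$ outside a proper analytic subset;

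$(B)$ if $F$ is not semistable, there is no such solution for any $\lambda$.

\noindent Thus Problem I is solvable for almost all $\lambda$ if a semistable filtration
exists, and for no $\lambda$ otherwise.
\end{theo}
\pf Part $(B)$ and the uniqueness were proved in Section 2. Put $L=L(F)$, and choose
$\ell$ so that it avoids the classes of the poles of $S^{\pm1}$. Let $V_k(\lambda)$ be
the space of meromorphic vector functions $u$ on $\C$ such that $u(x+t)\in L_x$ for all
$x$ and
$$
\varphi_r=Y_ru=O(z^k)\ \text{ in }H_r,\qquad
\varphi_l=Y_lS^{-1}u=O(z^k)\ \text{ in }H_l,\qquad z\to\infty,
$$
in the notation (\ref{G}). The map $u\mapsto\Psi_ru$ identifies $V_k(\lambda)$ with
$H^0(E(k))$. For $k=0$ the value of the section at infinity is $\lim\varphi_r$. Only the
growth conditions depend on $\lambda$.

First we show that $V_{-1}(\lambda)$ is the kernel of a holomorphic family of Fredholm
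operators. Let $W$ be the Sobolev space $W^{2,2}$ of vector functions on the circle
$\ell\cup\infty$ which vanish at infinity. It is embedded in $C^1$. It is the direct sum
of the subspaces $W_l$, $W_r$ of functions that extend holomorphically to $H_l$, $H_r$.
The conditions $u(x+t)\in L_x$ say that $\varphi_{l(r)}$ is holomorphic in $H_{l(r)}$
apart from poles of bounded order in a fixed finite set, and that finitely many linear
equations on Laurent coefficients hold on that set. These equations depend
holomorphically on $\lambda$. Enlarge $W_l$ and $W_r$ by the finite-dimensional spaces
of the allowed principal parts. Then $V_{-1}(\lambda)$ is the kernel of the operator
$$
(\varphi_r,\varphi_l)\longmapsto
(\varphi_r-G\varphi_l,\ \text{the left sides of the linear equations}).
$$
By (\ref{fac}), this operator is equivalent, up to finite-dimensional spaces, to the map
$(\psi_r,\psi_l)\mapsto\psi_r-\Delta\psi_l$ from $W_r\oplus W_l$ to $W$. So it is
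Fredholm. The diagonal of $G$ does not depend on $\lambda$, and the other entries decay
exponentially, locally uniformly in $\lambda$. So the family is holomorphic.

Such a family reduces locally to a finite matrix with holomorphic entries. Hence
$\dim V_{-1}(\lambda)$ equals its minimum $s$ outside a proper analytic subset of
$\Omega$, and on small balls outside this subset the kernel has a holomorphic basis.
Since $\deg E=0$, it remains to show that $s=0$.

Suppose that $s>0$. For an element $u(z,\lambda)$ of the basis put
$\eta=\lim z\varphi_r\in\C^r$. This vector is holomorphic in $\lambda$. The derivative
$\partial_iu=\partial u/\partial\lambda_i$ satisfies the same lattice conditions as $u$,
and
$$
Y_r\,\partial_iu=\partial_i\varphi_r-z\varphi_r^{\,i}\,e_i\longrightarrow-\eta^ie_i,
\qquad z\to\infty,
$$
with the same formula in $H_l$. Therefore
\beq\label{der}
\partial_iu\in V_0(\lambda),\quad\text{and its value at infinity is }-\eta^ie_i .
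\eeq
Let $I$ be the set of those $i$ for which $\eta^i\not\equiv0$ for some element of the
basis. Shrink the ball so that these functions have no zeros in it.

If $j\notin I$, then $\partial_ju\in V_{-1}(\lambda)$ for every element of the basis.
The basis thus satisfies a linear differential equation in $\lambda_j$, so the space
$V_{-1}(\lambda)$ does not depend on $\lambda_j$. Hence, for $u\in V_{-1}(\lambda)$, the
function $e^{\mu z}\varphi_r^{\,j}$ is bounded at infinity in $H_r$ for all small complex
$\mu$. It follows that $\varphi_r^{\,j}=O(e^{-\mu_0|z|})$ in $H_r$ for some $\mu_0>0$. A
holomorphic function with such decay in a half-plane is zero \cite[\S5.8]{ti}. So all
the elements of the basis, and hence also their derivatives $\partial_iu$, take values
in $\C^I$.

Fix $\lambda$ in the ball. The $f\in M$ for which $u_f$ takes values in $\C^I$ form a
$\tau$-invariant subspace of dimension at most $|I|$. By Lemma \ref{sub} it equals $M_J$
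for an invariant $J$. By (\ref{der}), the values at infinity of the global sections of
$E_J$ span $\C^I$, so they span the whole fibre of $E_J$. Thus $E_J$ has no summands of
negative degree, and
$$
\deg_JF=h^0(E_J(-1))=s>0 .
$$
This contradicts semistability. \qed

\noindent{\bf Remark.} If $S$ has simple zeros, there are countably many filtrations.
Hence, for $\lambda$ outside a countable union of proper analytic subsets, {\it every}
set of branches satisfying (\ref{fuchs}) is realized by a unique equation, and no other
set is. A proper analytic subset meets $\Omega\cap\mathbb R^r$ in a set of measure zero,
so the theorem applies to positive $\rho_i$ as well.

\subsection{Arbitrary exponents}

From now on $A_0$ is fixed again and may have equal eigenvalues. Lemma \ref{desc} can
still be used if the zeros are kept apart.

\begin{lem}\label{spread}
Let a chain satisfy the hypotheses of Lemma \ref{bound}. Suppose that $\dim Z_x\le1$ for
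all $x$, and that distinct congruent points with $Z_x\ne0$ are more than $D_n$ apart.
Suppose also that either (\ref{star}) holds, or $\deg E_I\le-D_n$ for all proper
invariant $I$. Then elementary transformations lead to a chain with a trivial bundle.
\end{lem}
\pf We have $\delta\le D_n$, and we may assume that $r\ge2$. After fewer than $D_n$
transformations no two zeros have met, so $tZ_x=0$ for all $x$. If (\ref{star}) holds,
the alternatives of Lemma \ref{desc} are excluded. In the other case each step changes
$\deg E_I$ and $\deg E/E_I$ by at most $1$. The former remains negative and the latter
positive, so the alternatives are excluded again. Hence the defect can be decreased at
each step until it vanishes. \qed

We call $S$ {\it stable} if $T\ne0$ and there is a filtration such that
\beq\label{st}
d(F)=0,\qquad d_I(F)<0\ \text{ for all proper invariant }I .
\eeq
This property depends on $S$ alone. An irreducible $S\ne1$ is stable. Indeed, $T=0$
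would mean that $S$ has no poles, which by (\ref{adm}) gives $S=1$; and $F^0$ satisfies
(\ref{st}).

\begin{theo}\label{allK}
Fix $A_0$, $S$ and the branches $z_m$. Problem I is solvable for every $K$ such that
$(K,S)$ is admissible if and only if $S$, up to a permutation of the indices, is
block-diagonal with stable blocks. In particular, it is always solvable for an
irreducible $S$ of size $r\ge2$.
\end{theo}
\pf For sufficiency we may assume that $S$ is stable. Let $F(a)$ satisfy (\ref{st}).
Choose integers $b_1<\dots<b_N$ with gaps greater than $D_n$ and with
$\sum b_\a=\deg F^0$. This is possible because $N\ge1$. For a positive integer $q$
consider $F'=F(qa+b)$, built on the same composition series. By (\ref{da}),
$$
\deg F'=0,\qquad \deg_IF'\le\deg_IF^0+q\,d_I(F(a))+\sum|b_\a| .
$$
For large $q$ the right side is at most $-D_n$ for every proper invariant $I$. Lemma
\ref{spread} then gives a solution.

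For necessity, call an invariant set {\it split} if its complement is also invariant.
The minimal non-empty split sets partition the indices. Changing one $k_i$ in each of
them by an integer, we achieve $\deg_IF^0=0$ for all split $I$. Put
$$
\theta=\sum_{i\ne j,\ S^{ij}\not\equiv0}(e_i-e_j).
$$
For an invariant $I$, the sum $\sum_{i\in I}\theta_i$ counts the pairs $i\in I$,
$j\notin I$ with $S^{ij}\not\equiv0$. It is zero if $I$ is split, and positive
otherwise. Replace $K$ by $K-q\diag\theta$ with a large integer $q$. Then $\deg_IF^0>0$
for all non-split invariant $I$. The filtration of a solution for this $K$ is
semistable, and therefore
\beq\label{poly}
d(F)=0,\qquad d_I(F)\le0,\ \text{ with equality only for split }I .
\eeq

Suppose that $d_I(F)=0$ for a proper $I$ with complement $J$. Then $S=S_I\oplus S_J$ and
$T=T_I\oplus T_J$. Let $F'_j=F_j\cap T_I$, and let $F''_j$ be the projection of $F_j$ to
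$T_J$. For invariant $I'\subset I$ and $J'\subset J$, formula (\ref{d}) gives
$$
d_{I'}(F')=d_{I'}(F),\qquad d_{J'}(F'')=d_{I\cup J'}(F)-d_I(F)=d_{I\cup J'}(F).
$$
So both blocks inherit (\ref{poly}). By induction, $S$ is a direct sum of blocks which
have filtrations satisfying (\ref{st}). A block with $T=0$ would be an identity matrix,
and then (\ref{star}) would fail for some admissible $K$. Hence all the blocks are
stable. \qed

\subsection{One additional pole}

\begin{theo}\label{extra}
Let $(K,S)$ be any admissible pair, and let $z_0$ be any point at which $S$ is regular
and invertible. Then there is a matrix
$$
A(z)=A_0+\sum_{m=1}^n\frac{A_m}{z-z_m}+\frac{B}{z-z_0},\qquad
\rk A_m=\rk S_m,\quad \rk B\le2,
$$
with the data $(K,S)$. If both conditions in (\ref{star}) are violated, then $\rk B\le1$
is impossible.
\end{theo}
\pf Include $z_0$ in $\Xi$, and take a filtration $F$ whose zeros are simple and more
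than $D_{n+1}$ apart in each class. Let $r\ge2$, and choose vectors $p,q\in\C^r$ with
$q^Tp=0$ and with no zero coordinates. For positive integers $a,b$ modify $L(F)$ in the
class of $z_0$ by
$$
L_{z_0+j}=O^r+Ot^{-1}p\quad(-a<j\le0),\qquad
L_{z_0+j}=\{u\in O^r:\ q^Tu(0)=0\}\quad(0<j\le b).
$$
This creates simple zeros at $z_0-a$ and $z_0+b$, and a module $P_{z_0}$ of dimension
$2$. The latter is killed by $t$ because $q^Tp=0$. For a proper $I$, the vector $p$ does
not lie in $\C^I$, and $q^T$ does not vanish on $\C^I$. Hence
$$
\deg E=\deg F+a-b,\qquad \deg E_I=\deg_IF-b .
$$
Take $b$ large and $a=b-\deg F$. Lemma \ref{spread}, with $n+1$ in place of $n$, gives a
trivial bundle without increasing the poles. The ranks at $z_m$ cannot drop, by Lemma
\ref{min}. For $r=1$ it suffices to make the degree zero by one of the two
modifications, with $p=q=1$.

Now suppose that $\rk B\le1$. The chain of $A$ satisfies
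$L_{z_0+1}\subset O^r\subset L_{z_0}$, so one of these inclusions is an equality. Then
either all the lattices in the class of $z_0$ contain $O^r$, or all are contained in
$O^r$. By Lemma \ref{nec}, the first condition in (\ref{star}) holds in the former case
and the second in the latter. \qed

Both conditions are violated, for example, if $S$ has the direct summand $\diag(1,1)$
with the exponents $-1$ and $1$.

\subsection{Equations of rank two}

\begin{theo}\label{two}
For $r\le2$ and every $A_0$, Problem I is solvable if and only if a semistable
filtration exists.
\end{theo}
\pf Let $F(a)$ be semistable. Then (\ref{star}) holds by Lemma \ref{nec}. If $S$ is
diagonal, each scalar problem is solvable: by Theorem \ref{allK} if $S^{ii}\ne1$, and
because $k_i=0$ otherwise. The irreducible case is covered by Theorem \ref{allK}. So let
$r=2$, and let there be exactly one proper invariant set $I$.

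Choose $b_1<\dots<b_N$ with gaps greater than $D_n$ and with sum zero. Pass from $a$ to
$a+b$ by steps, each of which lowers one coordinate by $1$ and raises another by $1$.
The order of the coordinates is preserved if we lower them starting from the first and
raise them starting from the last. The total degree remains zero. By (\ref{da}),
$\deg_I$ changes by at most $1$ at each step. If it vanishes at some stage, then $E$ is
an extension of $\OO$ by $\OO$, hence trivial. Otherwise it remains negative, and Lemma
\ref{spread} applies to $F(a+b)$. \qed

\section{Counterexamples}

In both examples $\lambda\in\Omega$ and $0\in\Xi$. The first shows that the integer
shifts in Birkhoff's theorem cannot always be avoided. Let $J$ be the upper triangular
nilpotent Jordan block of size $r\ge2$, let $n\ge1$, and put
\beq\label{ex1}
S=\frac{(w-1)^n+wJ}{\prod_{m=1}^n(w-w_m)},\qquad w_m\ne1 .
\eeq
The pair $(K,S)$ is admissible whenever all $k_i\in\sum z_m+\Z$.

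\begin{theo}
If $rk_1-\tr K<0$, then no matrix of the form (\ref{L}) with $n$ poles has the data
$(K,S)$ given by (\ref{ex1}).
\end{theo}
\pf The residues of $S$ are invertible. By Lemma \ref{min}, such a matrix would solve
Problem I for some branches $z_m$. At $w=1$ the matrix $S$ has corank one, so
$T\cong O/t^{rn}O$ has a unique composition series. The set $\{1\}$ is invariant, and
$T^\pm_{\{1\}}=U_n$. Therefore
$$
\deg_{\{1\}}F(a)=-k_1+\sum z_m-\sum_{\a\le n}a_\a,\qquad
\deg F(a)=-\tr K+r\sum z_m-\sum_{\a\le rn}a_\a .
$$
The $a_\a$ are non-decreasing, so $r\deg_{\{1\}}F-\deg F\ge\tr K-rk_1>0$. No filtration
is semistable. \qed

The second example shows that the exceptional set in Theorem \ref{generic} is really
present. Take distinct real numbers $z_1,z_2,z_3\in(0,1/2)$ and $(c_1,c_2)\ne(0,0)$. Put
$K=\diag(1,\,z_1+z_2-1,\,z_3)$ and
\beq\label{ex2}
S=\begin{pmatrix}
1&\sigma&0\\[1mm]
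0&\dfrac{(w-1)^2}{(w-w_1)(w-w_2)}&\dfrac{w}{w-w_3}\\[3mm]
0&0&\dfrac{w-1}{w-w_3}
\end{pmatrix},\qquad
\sigma=\frac{c_1w}{w-w_1}+\frac{c_2w}{w-w_2}.
\eeq
This pair is admissible. Let $\lambda_1=0$ and $\rho=e^{\lambda_2}$, and define
$$
v(z)=\frac{\rho^{-z}\,\G(1-z)^2}{\G(1+z_1-z)\,\G(1+z_2-z)},\qquad
{\cal H}_m(\rho)=\sum_{j\ge0}v(z_m-j),\quad m=1,2 .
$$
Up to a non-zero constant, ${\cal H}_1$ is
$\rho^{-z_1}\,{}_2F_1(1-z_1,1-z_1;1+z_2-z_1;\rho)$, and ${\cal H}_2$ is obtained by
exchanging $z_1$ and $z_2$.

\begin{theo}
The data (\ref{ex2}) have a semistable filtration. For $|\rho|<1$, Problem I with these
data is solvable if and only if
$$
c_1{\cal H}_1(\rho)+c_2{\cal H}_2(\rho)\ne0 .
$$
\end{theo}
\pf The residues of $S$ have rank one, and $T\cong O/t^3O$. The proper invariant sets
are $\{1\}$ and $I=\{1,2\}$. By (\ref{degF}),
$$
\deg_{\{1\}}F(a)=-1,\qquad \deg_IF(a)=-a_1-a_2,\qquad \deg F(a)=-a_1-a_2-a_3 .
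$$
Since $a_1\le a_2\le a_3$, the only semistable filtration is $F^0$. For it, $E_I$ has
degree zero and $E/E_I\cong\OO$. Hence $E$ is trivial if and only if $H^0(E_I(-1))=0$.

Let $\ell$ pass through $1/2$. A section of $E_I(-1)$ is a pair of vector functions
$u_r$, $u_l$, holomorphic in $H_r$, $H_l$, such that $u_r=S_Iu_l$ on $\ell$ and
$Y_{l(r)}u_{l(r)}=O(z^{-1})$. The second components give a section of
$(E_I/E_{\{1\}})(-1)\cong\OO$. So they are proportional to
$$
u_l^2=v,\qquad
u_r^2=S^{22}v=\mathrm{const}\cdot\rho^{-z}\,\G(z-z_1)\G(z-z_2)/\G(z)^2 ,
$$
which do satisfy the conditions, by the reflection formula and Stirling's formula. They
cannot vanish for a non-zero section, because $\deg E_{\{1\}}<0$. The first components
must then satisfy
$$
u_r^1-u_l^1=\sigma v\ \text{ on }\ell,\qquad u^1_{l(r)}=O(z^{-2}).
$$
The function $\sigma v$ decays exponentially along $\ell$. The only solution of this
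jump problem that vanishes at infinity is the Cauchy integral, and it is $O(z^{-2})$ if
and only if $\int_\ell\sigma v\,dz=0$.

For $|\rho|<1$ the integrand decays exponentially in all directions in $H_l$, away from
its poles. These poles are the points $z_m-j$, $j\ge0$, $m=1,2$, where $\sigma$ has the
residue $c_m/2\pi i$. Closing the contour to the left, we find that the integral equals
$c_1{\cal H}_1+c_2{\cal H}_2$. \qed

If $z_2-z_1$ is irrational, the ratio
${\cal H}_1/{\cal H}_2=\rho^{z_2-z_1}(C+O(\rho))$, $C\ne0$, is not an algebraic function
of $\rho$. In this family $K$ and the $z_m$ are fixed, and the unsolvable data form a
transcendental curve in the plane $(\rho,c_2/c_1)$. So the solvability of Problem I
cannot in general be expressed by algebraic conditions on $A_0$ and $S$.

\end{document}
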